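\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\tdk}{\textsc{3DK}}
\newcommand{\tdkr}{\textsc{3DKR}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\optgs}{\mathtt{opt}_{\mathrm{gs}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Simpler Approximation Algorithm for\\ Three-Dimensional Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the three-dimensional Knapsack problem (3DK), cuboids with profits are to be translated into a unit cube without overlap, so as to maximize the packed profit. Jansen, Kar, Khan, Sreenivas, and Tutas (2025) proved that 3DK has a polynomial-time $(139/29+\eps)$-approximation, where $139/29\approx 4.793$. Their proof combines five restructurings of an optimal packing and relies on structural results for 3D Strip Packing and 2D Knapsack.

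We give a short, self-contained proof of this theorem, with the slightly better ratio $19/4+\eps$. It needs one type of container, packed by Next Fit, and two restructurings. The only result used without proof is that linear programs can be solved in polynomial time. When rotations by 90 degrees are allowed, part of the same argument gives the ratio $4+\eps$, improving on $30/7+\eps$.
\end{abstract}

\section{Introduction}
An instance of three-dimensional Knapsack (\tdk) consists of axis-parallel cuboids, called items, each carrying a profit. We must choose some of them and translate them into a unit cube so that no two overlap and the total profit is as large as possible. In the variant \tdkr, items may also be rotated by 90 degrees about any axis.

The problem goes back to the work of Gilmore and Gomory~\cite{GG} on cutting stock. Diedrich, Harren, Jansen, Th\"ole, and Thomas~\cite{DHJTT} obtained the ratios $7+\eps$ for \tdk\ and $5+\eps$ for \tdkr, and Chleb\'ik and Chleb\'ikov\'a~\cite{CC} ruled out an approximation scheme for \tdk\ unless $\mathrm{P}=\mathrm{NP}$. The best ratios we know of, $139/29+\eps$ and $30/7+\eps$, are due to Jansen, Kar, Khan, Sreenivas, and Tutas~\cite{JKKST}.

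All but a constant number of the items in a packing are thin in some direction. Items that are thin in the same direction are easy to pack in layers, but the three directions are hard to combine. Moreover, a direction may carry much profit in almost no volume, and then most of a knapsack devoted to it is wasted. The proof in~\cite{JKKST} compensates by packing a single direction very efficiently. For this it opens up and refines the 3D Strip Packing algorithm of Jansen and Pr\"adel~\cite{JP}. It also uses Steinberg's algorithm~\cite{Steinberg}, a structural theorem for 2D Knapsack, and a PTAS for the Generalized Assignment Problem with constantly many knapsacks~\cite{GGIHKW}.

\subsection{Our results}
We show that none of these tools is needed. Table~\ref{tab:summary} lists the resulting ratios. Since $19/4<139/29$, Theorem~\ref{thm:main} contains the main theorem of~\cite{JKKST}. We do not treat the special profit functions that are also studied there.

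\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & \textbf{Jansen et al.~\cite{JKKST}} & \textbf{This paper}\\ \hline
Without rotations & $139/29+\eps\approx 4.793+\eps$ & $19/4+\eps=4.75+\eps$\\ \hline
With rotations & $30/7+\eps\approx 4.286+\eps$ & $4+\eps$\\ \hline
\end{tabular}
\caption{Approximation ratios for arbitrary profits}
\label{tab:summary}
\end{table}

The proof covers an optimal packing fractionally by $1+15/4$ knapsacks that an algorithm can find. Each thin item gets a \emph{weight}, which is the share of a knapsack it uses when packed in layers. The expensive items are the \emph{plates}, which have two sides longer than $1/2$. The large items fit into one knapsack together with the plates of any one direction. Averaging over the three directions, one knapsack pays for the large items and a third of every plate.

What remains has weight at most $3$. Of this, at most $3/2$ belongs to items that are longer than $1/2$ in any given direction. So whenever one direction is light enough to waste much of its knapsack, there are enough short items of another direction to put into the empty part. A short calculation then shows that $15/4$ knapsacks suffice for the remainder.

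\subsection{Related work}
The closest work is~\cite{JKKST}, from which we take the framework of guessing a constant number of containers and assigning items to them. Packing the large items together with one family of plates is their second lower bound. Our Lemma~\ref{lem:plates} is a weaker form of it that gives up a little volume rather than a little profit; Kar, Khan, and Rau~\cite{KKR} use such a form, with a similar separation of scales, for 3D Bin Packing. Letting two directions share a knapsack appears, in a special case, in the fourth lower bound of~\cite{JKKST}.

Our weights are a coarse version of the harmonic weights of Lee and Lee~\cite{LL}, and the layer packing follows Caprara~\cite{Caprara} (see also Sharma~\cite{Sharma}). The costs of $4$ per unit of volume for plates and $3$ for other thin items go back to Li and Cheng~\cite{LC}. Lemma~\ref{lem:group} is the usual shelf argument~\cite{CGJT}, and the rounding of a vertex solution is in the manner of Lenstra, Shmoys, and Tardos~\cite{LST}. We prove everything we use from these sources. The new part is the accounting: the two bounds on the remainder in Corollary~\ref{cor:rest}, the inequality in Lemma~\ref{lem:share}(b), and their combination in Section~\ref{sec:bound}.

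\section{Notation and Preliminaries}
There are $n$ items. Item $i$ has profit $p_i\ge0$ and sides $s_1(i),s_2(i),s_3(i)\in(0,1]$ in directions $1,2,3$, called its width, depth, and height. We write $s_j$ when the item is clear. The knapsack is $K=[0,1]^3$, and boxes \emph{overlap} if their interiors meet. We fix an optimal packing $\OPT$, of profit $\opt$, and a constant $\eps\le1/4$ such that $1/\eps$ is a positive integer. For $s\in(0,1]$ let
\[
u(s):=\begin{cases}3s/2&\text{if } s\le 1/2,\\ 1&\text{if } s>1/2.\end{cases}
\]
The function $u$ is non-decreasing, and $u(s)\le\min\{1,2s\}$.

\subsection{Packing subroutines}
\begin{lemma}\label{lem:group}
Consider elements with weights $f_i\ge0$ and keys $k_i\in[0,\kappa]$, listed by non-increasing key. Cut the list into consecutive groups, each of weight at least $M>0$ except possibly the last. Then the largest keys of the groups sum to at most $\kappa+\frac1M\sum_i f_ik_i$.
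\end{lemma}
\begin{proof}
The first group contributes at most $\kappa$. The largest key of any later group is at most every key in the preceding group $B$, and hence at most $\frac1M\sum_{i\in B}f_ik_i$.
\end{proof}

\begin{lemma}\label{lem:layers}
Let $S$ be a set of items of width at most $c_1$, depth at most $c_2$, and height at most $\delta$, and let
\[
\sigma:=\sum_{i\in S}s_3(i)\,u\big(s_1(i)/c_1\big)\,u\big(s_2(i)/c_2\big).
\]
Then $S$ can be packed in polynomial time on a $c_1\times c_2$ base within height $(1+\eps)\sigma+14\delta/\eps$.
\end{lemma}
\begin{proof}
By scaling, assume $c_1=c_2=1$. Put $f_i:=u(s_1(i))\,u(s_2(i))\le1$.

Next Fit places a list of numbers into unit bins in the given order, and opens a new bin whenever the next number does not fit. Suppose that all the numbers come from one of the three \emph{ranges} $(0,1/3]$, $(1/3,1/2]$, $(1/2,1]$. Then in every bin but the last, the $u$-values sum to at least $1$. Indeed, such a bin is more than $2/3$ full in the first range, holds two numbers in the second, and holds one in the third.

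We first show that the bases of any set $B\subseteq S$ fit into at most $6+\sum_{i\in B}f_i$ unit squares. For each range of widths, sort the items by non-increasing depth and apply Next Fit to their widths. Each bin gives a \emph{row}, as deep as its first item. Apply Lemma~\ref{lem:group} to each range, with weights $u(s_1)$, keys $u(s_2)$, and $M=\kappa=1$. This shows that the $u$-values of all row depths sum to at most $3+\sum_{i\in B}f_i$. Now apply Next Fit to the row depths, separately for each range. Each bin gives a square, and all but at most three squares account for a $u$-value of at least $1$. This proves the bound.

Finally, sort $S$ by non-increasing height and cut it into consecutive batches, closing a batch as soon as its $f$-values sum to at least $M:=7/\eps$. The sum in each batch is less than $M+1$, so the batch fits into at most $M+7$ layers, each as high as its first item. By Lemma~\ref{lem:group} with weights $f_i$ and keys $s_3(i)$, all layers together have height at most
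\[
(M+7)(\delta+\sigma/M)\le(1+\eps)\sigma+14\delta/\eps. \qedhere
\]
\end{proof}

\section{Container Packing}
A \emph{scale} is a constant $\mu\le1/2$ such that $1/\mu$ is a positive integer. It determines the constants
\[
m:=\mu^{-3},\qquad N:=2(m+1)^5,\qquad \eta:=\eps/N,\qquad \delta=\delta(\mu):=\eta^3 .
\]
Note that $N\ge16$, that $1/2$ is a multiple of $\eta$, and that $\delta$ is a scale smaller than $\mu$. An item is \emph{large} if all its sides exceed $\mu$, and \emph{thin} if some side is at most $\delta$. By volume, a packing contains at most $m$ large items.

A \emph{container} $C$ is a box with sides $c_1,c_2,c_3\in(0,1]$ together with a direction $j$. Its \emph{capacity} is $\mathtt{cap}(C):=c_j$. It \emph{admits} item $i$ if $s_j(i)\le\delta$ and $s_k(i)\le c_k$ for both $k\ne j$. The \emph{size} of such an item in $C$ is
\[
f_C(i):=s_j(i)\prod_{k\ne j}u\big(s_k(i)/c_k\big)\le s_j(i)\le\delta .
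\]
The container is \emph{guessable} if its capacity is a multiple of $\eta$, and each of its other sides is a multiple of $\eta$ or a side length of an input item.

\begin{definition}[Container packing]\label{def:cp}
A \emph{container packing} at scale $\mu$ is a non-overlapping placement in $K$ of a set $Q$ of large items and at most $N$ guessable containers, together with a number $x_{iC}\ge0$ for each container $C$ and each item $i$ it admits, such that
\begin{equation}\label{eq:lp}
\sum_C x_{iC}\le1\quad\text{for every }i,\qquad\qquad \sum_i f_C(i)\,x_{iC}\le\mathtt{cap}(C)\quad\text{for every }C.
\end{equation}
Its profit is $p(Q)+\sum_{i,C}p_ix_{iC}$. The maximum of this profit is denoted by $\optgs(\mu)$.
\end{definition}

\begin{theorem}\label{thm:alg}
For fixed $\eps$ and $\mu$, a packing of profit at least $(1-2\eps)\,\optgs(\mu)$ can be computed in polynomial time.
\end{theorem}
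\begin{proof}
Enumerate the polynomially many choices of at most $m$ large items and at most $N$ guessable containers. Two boxes do not overlap exactly when their positions satisfy one of six linear inequalities. So a constant number of linear programs finds a placement of the chosen boxes, if there is one.

For each choice that can be placed, maximize $\sum p_ix_{iC}$ subject to \eqref{eq:lp} with all capacities multiplied by $1-2\eps$. This retains at least a $1-2\eps$ fraction of the optimum. Take an optimal vertex. Call an item \emph{split} if it has a positive variable but no variable equal to $1$, and let $q$ be the number of items whose constraint is tight. A vertex has at most $q+N$ positive variables. A split item has at least two of them if its constraint is tight, and at least one otherwise. Every other item with a tight constraint has one. Hence at most $N$ items are split.

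Assign each item that has a positive variable $x_{iC}$ entirely to one such $C$. The profit does not decrease, and the sizes in $C$ sum to at most $(1-2\eps)\,\mathtt{cap}(C)+N\delta$. By Lemma~\ref{lem:layers}, these items can be layered along the direction of $C$ within length
\[
(1-\eps)\,\mathtt{cap}(C)+2N\delta+14\delta/\eps\;\le\;(1-\eps)\,\mathtt{cap}(C)+16\eta^2\;\le\;\mathtt{cap}(C).
\]
Here we used $2N+14/\eps\le16/\eta$ and $16\eta^2\le\eps\eta\le\eps\,\mathtt{cap}(C)$. We return the best packing found.
\end{proof}

\subsection{The Structural Lemma}
Let $\mu_0:=1/2$ and $\mu_{r+1}:=\delta(\mu_r)$.

\begin{lemma}\label{lem:structure}
For some integer $0\le r<1/\eps$ we have $\opt\le\left(\frac{19}{4}+O(\eps)\right)\optgs(\mu_r)$.
\end{lemma}

Running the algorithm of Theorem~\ref{thm:alg} at these $1/\eps$ scales, and rescaling $\eps$, gives the main result.

\begin{theorem}\label{thm:main}
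For every constant $\eps>0$, \tdk\ has a polynomial-time $\left(\frac{19}{4}+\eps\right)$-approximation algorithm, and in particular a polynomial-time $\left(\frac{139}{29}+\eps\right)$-approximation algorithm.
\end{theorem}

\section{Proof of Structural Lemma}\label{sec:proof}
\paragraph{Classification of items.}
The intervals $(\mu_{r+1},\mu_r]$ are disjoint. So for some $r<1/\eps$, the items of $\OPT$ whose shortest side lies in this interval have profit at most $\eps\,\opt$. Fix the scale $\mu=\mu_r$ and write $\optgs:=\optgs(\mu)$. If $L$ and $T$ denote the large and the thin items of $\OPT$, then
\begin{equation}\label{eq:medium}
p(L)+p(T)\ge(1-\eps)\,\opt .
\end{equation}

Partition $T$ into \emph{classes} $T_1,T_2,T_3$ so that $s_j(i)\le\delta$ for $i\in T_j$. An item is \emph{long} in direction $k$ if $s_k>1/2$, and \emph{short} in that direction otherwise. An item of $T_j$ is a \emph{plate} if it is long in both other directions. Let $P_j$ be the set of plates in $T_j$. The \emph{weight} of $i\in T_j$ is
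\[
\varphi(i):=s_j(i)\prod_{k\ne j}u(s_k(i)),
\]
which is its size in $K$ viewed as a container of direction $j$. For a plate, $\varphi(i)=s_j(i)$.

A \emph{fractional set} is a function $X\colon T\to[0,1]$, and ordinary subsets of $T$ are identified with their indicator functions. We put $p(X):=\sum_iX(i)p_i$ and $\varphi(X):=\sum_iX(i)\varphi(i)$, and write $X'\subseteq X$ if $X'\le X$ pointwise. By scaling, $X$ has a fractional subset of every weight between $0$ and $\varphi(X)$.

\subsection{First lower bound on \texorpdfstring{$\optgs$}{optgs}}
We first pack the large items together with almost all plates of one class.

\begin{lemma}\label{lem:plates}
For each $j$ there is a fractional set $P_j'\subseteq P_j$ such that $\varphi(P_j-P'_j)\le2\eps$ and $p(L)+p(P_j')\le\optgs$.
\end{lemma}
\begin{proof}
By symmetry let $j=3$, and keep the items of $L$ where they are in $\OPT$. The vertical line through the center of $K$ passes through the interior of every plate in $P_3$, so the height ranges of these plates do not overlap. The horizontal planes through the top and bottom faces of the items of $L$ cut $K$ into at most $2m+1$ strips. Each plane meets the interior of at most one plate of $P_3$. We discard these plates, losing weight at most $2m\delta\le\eps$.

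Fix a strip. An item of $L$ that overlaps the strip spans its whole height; call it an \emph{obstacle}. A plate in the strip lies to the left of, to the right of, in front of, or behind each obstacle. Choose one such relation for every obstacle, and intersect the unit square with the corresponding half-planes. The result is a rectangle that contains the base of the plate and overlaps the base of no obstacle. Each of its four sides has at most $m+1$ possible positions. Grouping the plates by their rectangles therefore gives at most $(m+1)^4$ groups per strip, and at most $N$ in total.

For each group create a container of direction $3$. Its width and depth are the largest width and depth in the group. Its height $h'$ is the total height $h$ of the group rounded down to a multiple of $\eta$; if $h'=0$ we omit it. The heights of the containers of a strip sum to at most the height of the strip. So we can place each of them over its rectangle, in a height range of its own, without overlapping $L$ or another container.

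Assign the fraction $h'/h$ of each plate to the container of its group, and let $P_3'$ consist of these fractions. The size of a plate is at most its height, so we have a container packing. The rounding loses weight at most $N\eta=\eps$.
\end{proof}

Averaging over the three directions leaves a remainder with two properties. They are all that the rest of the proof needs to know about $\OPT$.

\begin{corollary}\label{cor:rest}
There is a fractional set $R$ with $p(L)+p(T)\le\optgs+(1+2\eps)\,p(R)$ such that
\begin{enumerate}
\item[(i)] $\varphi(R)\le3$, and
\item[(ii)] for each direction $k$, the part of $R$ that is long in direction $k$ has weight at most $3/2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $P:=P_1+P_2+P_3$ and $P':=P'_1+P'_2+P'_3$, and set
\[
R:=\frac{T-P'/3}{1+2\eps}.
\]
Averaging Lemma~\ref{lem:plates} over $j$ gives $p(L)+p(P')/3\le\optgs$, which is the required bound on the profit. The same lemma shows that $T-P'/3$ exceeds $T-P/3$ by weight at most $2\eps$. Dividing by $1+2\eps$ absorbs this excess in both (i) and (ii), so it suffices to prove them for $T-P/3$.

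Let $i\in T_j$, and name the other two directions $k,l$ in any way such that $i$ is long in $k$ if it is long in $l$. Then $i$ contributes at most
\begin{equation}\label{eq:item}
\tfrac32\,s_j\,s_l\,u(s_k)
\end{equation}
to the weight of $T-P/3$. If $i$ is short in $l$, this is exactly $\varphi(i)$. Otherwise $i$ is a plate, only $2/3$ of it is present, and $\frac23u(s_l)\le\frac32s_l$.

Since $u(s_k)\le2s_k$, the quantity \eqref{eq:item} is at most three times the volume of $i$. This proves (i). Now fix a direction $k$. The middle plane of $K$ perpendicular to $k$ passes through the interior of every item that is long in $k$. For such an item, \eqref{eq:item} is $3/2$ times the area of its cross-section in that plane. These areas sum to at most $1$, which proves (ii).
\end{proof}

\subsection{Second lower bound on \texorpdfstring{$\optgs$}{optgs}}
Next we pack thin items of one or two classes. Put $A:=(1+\eps)\,\optgs$.

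\begin{lemma}\label{lem:share}
Let $X\subseteq T_j$ be a fractional set.
\begin{enumerate}
\item[(a)] We have $p(X)\le\max\{1,\varphi(X)\}\cdot A$.
\item[(b)] Let $G\subseteq T_k$, where $k\ne j$, be a fractional set whose items are short in direction $j$. Then
\[
p(X)+p(G)\le\max\left\{1,\;2\varphi(X),\;\varphi(X)+\tfrac43\varphi(G)\right\}\cdot A .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), assign $X/\max\{1,\varphi(X)\}$ to $K$, viewed as a container of direction $j$.

For (b), let $M$ denote the maximum and put $\alpha:=\varphi(X)/M\le1/2$. Choose $t$ so that $1-t$ is the least positive multiple of $\eta$ that is at least $\alpha$. Then $t\ge1/2$ and $1-\alpha\le t+\eta\le(1+\eps)t$. Cut $K$ perpendicular to direction $j$ into two boxes, of thickness $1-t$ and $t$.

The first box is a container of direction $j$ and capacity $1-t$. In it, $X$ has total size $\varphi(X)\le(1-t)M$. The second is a container of direction $k$ and capacity $1$. It admits every item $i$ of $G$, because $s_j(i)\le1/2\le t$. Moreover $u(s_j/t)\le2s_j/t=\frac{4}{3t}u(s_j)$, so the size of $i$ is at most $\frac4{3t}\varphi(i)$. Hence $G$ has total size at most
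\[
\frac{4\varphi(G)}{3t}\le\frac{(1-\alpha)M}{t}\le(1+\eps)M .
\]
Dividing $X$ and $G$ by $(1+\eps)M$ therefore gives a container packing.
\end{proof}

\subsection{Bounding \texorpdfstring{$\optgs$}{optgs}}\label{sec:bound}
We now show that $p(R)\le\frac{15}{4}A$, starting with two classes.

\begin{claim}\label{cl:two}
Let $Y,Z\subseteq R$ lie in two different classes and satisfy $\varphi(Y)+\varphi(Z)\le9/4$. Then $p(Y)+p(Z)\le\frac{11}{4}A$.
\end{claim}
\begin{proof}
We may assume that $b:=\varphi(Y)\le c:=\varphi(Z)$. If $c\le7/4$, then $\max\{1,b\}+\max\{1,c\}\le11/4$, and Lemma~\ref{lem:share}(a) suffices.

Otherwise $b<1/2$. Let $Y\subseteq T_j$. By Corollary~\ref{cor:rest}(ii), the part of $Z$ that is short in direction $j$ has weight at least $c-3/2$. Take from it a set $G$ of weight $c-7/4\le1/2-b$. Lemma~\ref{lem:share}(b) gives $p(Y)+p(G)\le A$, and Lemma~\ref{lem:share}(a) gives $p(Z-G)\le\frac74A$.
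\end{proof}

\begin{claim}\label{cl:three}
We have $p(R)\le\frac{15}{4}A$.
\end{claim}
\begin{proof}
Split $R$ by classes into $X,Y,Z$, of weights $a\le b\le c$. Then $a+b+c\le3$, so $a\le1$. In this proof, ``short'' refers to the direction of the class of $X$.

\medskip\noindent\textbf{Case 1: $a\le1/2$.}
Let $g:=\max\{0,\,b+c-9/4\}\le3/4-a$. If $g>0$, then by Corollary~\ref{cor:rest}(ii) the short part of $Y+Z$ has weight at least $b+c-3/2=g+3/4\ge2g$. So one of $Y$ and $Z$ contains a short set $G$ of weight $g$; this is also true when $g=0$. Since $2a\le1$ and $a+\frac43g\le1$, Lemma~\ref{lem:share}(b) gives $p(X)+p(G)\le A$. What is left of $Y$ and $Z$ has weight at most $9/4$, so its profit is at most $\frac{11}4A$ by Claim~\ref{cl:two}.

\medskip\noindent\textbf{Case 2: $a>1/2$.}
Suppose first that $c\le7/4$, and apply Lemma~\ref{lem:share}(a) to each class. The three factors sum to at most $1+1+7/4$ if $b\le1$, and to $1+b+c<7/2$ if $b>1$.

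Now suppose that $c>7/4$. Then $b<1$, and by Corollary~\ref{cor:rest}(ii) the set $Z$ contains a short set $G$ of weight $1/4$. Lemma~\ref{lem:share} gives
\[
p(X)+p(G)\le2aA,\qquad p(Y)\le A,\qquad p(Z-G)\le\left(c-\tfrac14\right)A .
\]
These sum to at most $\frac{15}4A$, because $2a+c\le a+b+c\le3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
By \eqref{eq:medium}, Corollary~\ref{cor:rest}, and Claim~\ref{cl:three},
\[
(1-\eps)\,\opt\le\optgs+(1+2\eps)\,p(R)\le\left(1+\tfrac{15}{4}(1+\eps)(1+2\eps)\right)\optgs . \qedhere
\]
\end{proof}

\section{3D Knapsack with Rotations}
With rotations the three classes can be merged, and the first lower bound is enough.

\begin{theorem}\label{thm:rot}
For every constant $\eps>0$, \tdkr\ has a polynomial-time $(4+\eps)$-approximation algorithm.
\end{theorem}
\begin{proof}
In Definition~\ref{def:cp}, allow the large items to be rotated. Let a container admit an item if it admits some orientation of it, and let $f_C(i)$ be the least size of an admitted orientation. Theorem~\ref{thm:alg} holds with the same proof, once we also enumerate the orientations of the large items.

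Measure the sides of each item as it is oriented in $\OPT$. Then \eqref{eq:medium}, Lemma~\ref{lem:plates}, and Corollary~\ref{cor:rest} hold unchanged. Every item $i\in T_j$ can be turned so that its side $s_j(i)$ is vertical. Its size in $K$, viewed as a container of direction $3$, is thus at most $\varphi(i)$. Since $\varphi(R)\le3$, this container can be assigned $R/3$, so $p(R)\le3\,\optgs$. Hence $(1-\eps)\,\opt\le(4+6\eps)\,\optgs$. Trying all $1/\eps$ scales and rescaling $\eps$ completes the proof.
\end{proof}

\end{document}
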